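# A short proof of the bar theorem for closed terms of HA^ω

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawai proved that every closed term $Y:\mathbb N^{\mathbb N}\to\mathbb N$ of $\mathrm{HA}^\omega$ has a definable neighbourhood function for which $\mathrm{HA}^\omega$ proves bar induction. We give a short, self-contained proof. We run $Y$ on a finite sequence $a$, letting every number $\ge|a|$ act as its own error message. This changes no types, and on an infinite sequence it changes nothing at all. The logical relation that earlier proofs use to connect a term with its translation is therefore unnecessary. What remains is one unary predicate and one induction on terms.

## 1. Introduction

As in [K], $\mathrm{HA}^\omega$ is extensional Heyting arithmetic in all finite types. Its terms are those of Gödel's T, that is, simply typed $\lambda$-terms with constants $0$, $\mathsf{Succ}$ and $\mathsf{Rec}_\rho$, where
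$$\mathsf{Rec}\,u\,f\,0=u,\qquad \mathsf{Rec}\,u\,f\,(n+1)=f\,n\,(\mathsf{Rec}\,u\,f\,n).$$
The letters $a,b,c$ range over finite sequences, coded as numbers, and $\alpha$ ranges over $\mathbb N^{\mathbb N}$. We write $|a|$ for length, $*$ for concatenation, and $\bar\alpha n$ for the initial segment of $\alpha$ of length $n$. For a formula $Q(a)$, possibly with parameters, put
$$\mathrm{Ind}(Q)\ \equiv\ \forall a\,[\,\forall n\,Q(a*\langle n\rangle)\to Q(a)\,].$$

**Theorem** (Kawai [K, Theorem 3.4]). *For every closed term $Y:\mathbb N^{\mathbb N}\to\mathbb N$ there is a closed term $\gamma:\mathbb N^*\to\mathbb N$ such that $\mathrm{HA}^\omega$ proves*

- **(N1)** $\ \forall\alpha\,\exists n\ \gamma(\bar\alpha n)>0$;
- **(N2)** $\ \forall a\,\forall b\,[\,\gamma(a)>0\to\gamma(a*b)=\gamma(a)\,]$;
- **(N3)** $\ \forall\alpha\,\forall n\,[\,\gamma(\bar\alpha n)>0\to\gamma(\bar\alpha n)=Y\alpha+1\,]$;

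*and, for every formula $Q$,*

- **(BI)** $\ \forall a\,[\gamma(a)>0\to Q(a)]\wedge\mathrm{Ind}(Q)\to Q(\langle\,\rangle)$.

Conditions (N1)–(N3) say that $\gamma$ is a neighbourhood function of $Y$.

### Previous work

It is classical that $Y$ has a definable modulus of continuity [T, 2.7.8]. Howard [H] obtained closure under the rule of bar induction by ordinal analysis, for versions of $\mathrm{HA}^\omega$ that admit the Dialectica interpretation. Escardó [E] and Sterling [St] represented $Y$ by inductively defined trees in the metatheory, and [EPRT] defines Church encodings of Escardó's trees in T. Oliva and Steila [OS] used a syntactic translation to reprove Schwichtenberg's closure theorem for bar recursion [Sc].

The simplest proof of the full theorem that I know is Kawai's own [K, §5]. It replaces the type $\mathbb N$ by $\mathbb N^*\to\mathbb N$ throughout $Y$ and then has two halves. A binary logical relation shows that the translated term computes $Y$. A unary logical predicate shows that it satisfies bar induction.

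Xu [X1, X2, X3] developed such translations further and organised them into a general framework, most recently in 2026. It yields moduli of continuity, dialogue trees and general bar recursors. There too, correctness rests on a logical relation between a term and its translation.

### What is new

The theorem is Kawai's. The contribution here is a different term $\gamma$ with a shorter verification, based on three observations.

1. The numbers outside the domain of a partial input can serve as error values. No new types or tags are then needed inside $Y$.
2. On a total input there are no error values, so the modified term *equals* $Y$. The binary half of the proof disappears, and (N2) and (N3) become instances of a single statement.
3. (N1) follows from (BI), so it need not be carried through the induction.

Several ingredients are borrowed. Detecting continuity with exceptions is a familiar idea [L, RB]. The test defining $\gamma$ has the form of Spector's stopping condition [Sp]. Pointwise application of families is used as in [E, OS, K]. Clause (G2) below, and the way it is applied twice in succession, come from Kawai's unary predicate. No result from these papers is assumed.

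## 2. The term γ

**Partial sequences.** We read a function $s:\mathbb N\to\mathbb N$ as a partial sequence with decidable domain: $n\in\operatorname{dom}s$ means $s(n)>0$, and the entry at $n$ is $s_n=s(n)\mathbin{\dot-}1$. We write $P$ for the type $\mathbb N\to\mathbb N$ when it is read in this way.

A finite sequence $a$ is identified with the partial sequence that has entries $a_n$ and domain $\{n: n<|a|\}$. An infinite sequence $\alpha$ is represented by $\alpha^+=\lambda n.\,\alpha(n)+1$. We write $a\sqsubseteq s$ if $n\in\operatorname{dom}s$ and $s_n=a_n$ for all $n<|a|$. On finite sequences this is the prefix order.

**The guard.** Every type has the form $\rho=\rho_1\to\dots\to\rho_k\to\mathbb N$ with $k\ge0$. For $f:\mathbb N\to\rho$, define $f{\restriction}s$, of the same type, by
$$(f{\restriction}s)\,n\,z_1\dots z_k=\begin{cases}f\,n\,z_1\dots z_k&\text{if }n\in\operatorname{dom}s,\\ n&\text{otherwise.}\end{cases}$$
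For a term $t$ and a fresh variable $s$, let $t^s$ be the result of the simultaneous replacements
$$\mathsf{Succ}\ \mapsto\ \mathsf{Succ}{\restriction}s,\qquad \mathsf{Rec}_\rho\ \mapsto\ \lambda u\,f.\ (\mathsf{Rec}_\rho\,u\,f){\restriction}s .$$
We guard the input too, putting $\tilde s=(\lambda n.\,s_n){\restriction}s$. Now define the closed terms $E:P\to\mathbb N$ and $\gamma:\mathbb N^*\to\mathbb N$ by
$$E(s)=Y^s(\tilde s),\qquad \gamma(a)=\begin{cases}E(a)+1&\text{if }E(a)<|a|,\\0&\text{otherwise.}\end{cases}$$

Every number lies in $\operatorname{dom}\alpha^+$, so $f{\restriction}\alpha^+=f$ by extensionality. For $s=\alpha^+$ we therefore have $Y^s=Y$ and $\tilde s=\alpha$. Thus $\mathrm{HA}^\omega$ proves
$$E(\alpha^+)=Y\alpha. \tag{1}$$

*Example.* Let $Y\alpha=\alpha(\alpha 0)$. On $\langle2\rangle$ the second query is out of range, so $E=2$ and $\gamma=0$. On $\langle2,5,1\rangle$ we get $E=1$ and $\gamma=2$. On $\langle2,5,7\rangle$ the correct value $E=7$ still looks like an error, and $\gamma$ waits until the sequence has length $8$. This delay is harmless.

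## 3. The proof

Fix a formula $Q$. Until the end of Lemma 2 we reason in $\mathrm{HA}^\omega$ under the assumption $\mathrm{Ind}(Q)$.

A *family of type $\rho$* is an object of type $P\to\rho$. Families are applied pointwise: $F\cdot Z=\lambda s.\,F\,s\,(Z\,s)$.

Let $X$ be a family of type $\mathbb N$. Say that $a$ *settles* $X$ if $X(a)<|a|$. Call $X$ *good* if the following hold for all $a$.

- **(G1)** If $a$ settles $X$, then $X(s)=X(a)$ for every partial sequence $s\sqsupseteq a$.
- **(G2)** If $Q(b)$ holds for every finite $b\sqsupseteq a$ that settles $X$, then $Q(a)$ holds.

A family $F$ of type $\sigma\to\tau$ is *good* if $F\cdot Z$ is good for every good $Z$ of type $\sigma$. For each type, "good" is a formula of $\mathrm{HA}^\omega$, so it may be used in the induction schema.

**Lemma 1.**

(a) *For every number $n$, the constant family $\lambda s.\,n$ is good.*

(b) *Let $F$ be a family of type $\mathbb N\to\rho$. If $\lambda s.\,F\,s\,n$ is good for every $n$, then $\lambda s.\,(F\,s){\restriction}s$ is good.*

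(c) *The family $\lambda s.\,\tilde s$ is good.*

*Proof.* (a) (G1) is trivial. For (G2), fix $a$ and let $H(m)$ say that $Q(b)$ holds for all $b\sqsupseteq a$ with $|b|\ge m$. Then $H(0)$ implies $Q(a)$, and $H(m+1)$ implies $H(m)$ by $\mathrm{Ind}(Q)$. By induction, $H(m)\to Q(a)$ for all $m$. The case $m=n+1$ is (G2).

(b) Write $\rho=\rho_1\to\dots\to\rho_k\to\mathbb N$, and let $X,Z_1,\dots,Z_k$ be good families of types $\mathbb N,\rho_1,\dots,\rho_k$. By hypothesis,
$$W_n=(\lambda s.\,F\,s\,n)\cdot Z_1\cdots Z_k$$
is good for every $n$. We must show that $W=(\lambda s.\,(F\,s){\restriction}s)\cdot X\cdot Z_1\cdots Z_k$ is good. By the definition of the guard,
$$W(s)=\begin{cases}W_{X(s)}(s)&\text{if }X(s)\in\operatorname{dom}s,\\ X(s)&\text{otherwise.}\end{cases}$$
If $a$ does not settle $X$, then $W(a)=X(a)\ge|a|$. Hence
$$a\text{ settles }W\iff a\text{ settles both }X\text{ and }W_{X(a)}. \tag{2}$$

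For (G1), let $a$ settle $W$, let $s\sqsupseteq a$, and put $n=X(a)$. By (2), $a$ settles $X$ and $W_n$. By (G1) for $X$ we have $X(s)=n\in\operatorname{dom}a\subseteq\operatorname{dom}s$. By (G1) for $W_n$ it follows that
$$W(s)=W_n(s)=W_n(a)=W(a).$$

For (G2), suppose that $Q$ holds at every extension of $a$ that settles $W$. Let $b\sqsupseteq a$ settle $X$, and put $n=X(b)$. If $c\sqsupseteq b$ settles $W_n$, then $X(c)=n<|c|$ by (G1) for $X$, so $c$ settles $W$ by (2), and $Q(c)$ holds. Thus (G2) for $W_n$ gives $Q(b)$. Since $b$ was arbitrary, (G2) for $X$ gives $Q(a)$.

(c) Since $\tilde s{\restriction}s=\tilde s$, it suffices by (b) to show that $X=\lambda s.\,\tilde s(n)$ is good for each $n$. A sequence $a$ settles $X$ exactly when $n<|a|$ and $a_n<|a|$. In that case $X(s)=a_n$ for all $s\sqsupseteq a$, which gives (G1).

For (G2), suppose that $Q$ holds at every extension of $a$ that settles $X$. Let $b\sqsupseteq a$ with $n<|b|$. Every $c\sqsupseteq b$ with $b_n<|c|$ settles $X$, so (G2) for the constant $b_n$ gives $Q(b)$. Then (G2) for the constant $n$ gives $Q(a)$. ∎

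**Lemma 2.** *Let $t$ be a term with free variables among $x_1,\dots,x_m$. If $Z_1,\dots,Z_m$ are good families of the corresponding types, then*
$$\lambda s.\ t^s[Z_1s/x_1,\dots,Z_ms/x_m]$$
*is good.*

*Proof.* We use induction on $t$ in the metatheory.

- *Variables.* These are covered by the hypothesis.
- *Application.* The family of $t_1t_2$ is the family of $t_1$ applied pointwise to that of $t_2$, so it is good.
- *Abstraction.* Applying the family of $\lambda x.\,r$ to a good $Z$ gives the family of $r$ with $Z$ assigned to $x$. This is good by the induction hypothesis.
- *Zero.* This is Lemma 1(a).
- *Successor.* Each $\lambda s.\,n+1$ is good by Lemma 1(a), so $\lambda s.\,\mathsf{Succ}{\restriction}s$ is good by Lemma 1(b).
- *Recursor.* Let $U$ and $F$ be good. We must show that $\lambda s.\,(\mathsf{Rec}\,(Us)\,(Fs)){\restriction}s$ is good. By Lemma 1(b), it suffices that $R_n=\lambda s.\,\mathsf{Rec}\,(Us)\,(Fs)\,n$ is good for every $n$. This follows by induction on $n$ inside $\mathrm{HA}^\omega$, using Lemma 1(a) and
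$$R_0=U,\qquad R_{n+1}=F\cdot(\lambda s.\,n)\cdot R_n .$$

This covers all terms. ∎

**Proof of the Theorem.** By Lemma 2 and Lemma 1(c), the family $E=(\lambda s.\,Y^s)\cdot(\lambda s.\,\tilde s)$ is good. So for every formula $Q$, $\mathrm{HA}^\omega$ proves that $\mathrm{Ind}(Q)$ implies (G1) and (G2) for $E$. The terms $E$ and $\gamma$ do not depend on $Q$, and $\gamma(a)>0$ holds exactly when $a$ settles $E$.

*(BI).* This is (G2) at $a=\langle\,\rangle$.

*(N2) and (N3).* Taking $Q$ to be $0=0$ gives (G1) for $E$ outright. Suppose that $\gamma(a)>0$. With $s=a*b$ we get $E(a*b)=E(a)<|a*b|$, so $\gamma(a*b)=\gamma(a)$. If $a=\bar\alpha n$, then with $s=\alpha^+$ we get $E(a)=E(\alpha^+)=Y\alpha$ by (1), so $\gamma(a)=Y\alpha+1$.

*(N1).* Given $\alpha$, let
$$Q(a)\ \equiv\ \big(a=\bar\alpha|a|\ \to\ \exists n\ \gamma(\bar\alpha n)>0\big).$$
If $\gamma(a)>0$, then $Q(a)$ holds with $n=|a|$. Also $\mathrm{Ind}(Q)$ holds, because $Q(a*\langle\alpha(|a|)\rangle)$ implies $Q(a)$. So (BI) gives $Q(\langle\,\rangle)$, and hence $\exists n\ \gamma(\bar\alpha n)>0$. ∎

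All case distinctions above are decidable, and no choice principle is used.

## 4. Comparison and complements

The table compares Sections 2 and 3 with the direct proof in [K, §5]. It leaves out the motivating material of [K, §4].

| | Kawai | This paper |
|---|---|---|
| Types inside $Y$ | $\mathbb N$ replaced by $\mathbb N^*\to\mathbb N$ | unchanged |
| Operations in the construction | $\eta$, $\mathsf{At}$, Kleisli extensions $\mathsf{KE}_\rho$ | the guard |
| Logical relations | one binary, one unary | one unary |
| Lifting lemmas | two (Lemmas 5.1, 5.3) | one (Lemma 1(b)) |
| Inductions on terms | two (Lemmas 5.2, 5.4) | one (Lemma 2) |
| Link with the original term | Lemmas 5.1 and 5.2 | the identity (1) |
| Condition (N1) | part of both invariants | deduced once from (BI) |

The whole of our induction corresponds to the unary half of Kawai's proof, with (N1) removed from the invariant.

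One could shorten Kawai's presentation by conjoining his two relations, or by invoking Xu's fundamental theorem [X2, X3]. One would still have to relate translated values to original ones and check that each operation preserves this relation. For fixed $s$, our substitution also has the shape of one of Xu's translations, with the identity as unit and the guard as extension operator. The saving comes from this particular choice: the guard is the identity on total inputs, so there is no such relation to check.

The construction gives two further facts.

**Recursor types are preserved.** The guard, the sequence operations and the test $E(a)<|a|$ need only $\mathsf{Rec}_{\mathbb N}$. So $\gamma$ uses only $\mathsf{Rec}_{\mathbb N}$ and the recursors already in $Y$. In particular, if $Y$ lies in the fragment of T with recursion at types of level at most $i$, then so does $\gamma$. Kawai's translation raises the level of each recursor by one.

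**Parameters are allowed.** The theorem also holds when $Y$ has free variables of types $\mathbb N$ and $\mathbb N\to\mathbb N$, which then occur in $\gamma$ as well. (See [OS] for the analogous remark, due to Kohlenbach, about bar recursion.) In the definition of $E$, also replace each free function variable $g$ of $Y$ by $g{\restriction}s$. The families $\lambda s.\,n$ and $\lambda s.\,g{\restriction}s$ are good by Lemma 1(a) and (b), so Lemma 2 again shows that $E$ is good. Equation (1) still holds, and the rest of the proof is unchanged.
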